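\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\g{\gamma}
\def\a{\alpha}
\def\p{\partial}
\def\rd{\,{\rm d}}
\def\calM{\mathcal{M}}
\def\calC{\mathcal{C}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Central Affine Chord Inequalities]{Central Affine Chord Inequalities for Convex Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We use determinant identities for central affine curves to obtain (i) a proof of Tabachnikov's conjecture that ellipses minimize the mean area subtended by a moving chord, with an exact formula for the deficit, (ii) the corresponding sharp inequality for convex curves in every dimension and every configuration of points, (iii) the sharp affine isoperimetric inequality for closed convex curves in $\R^{2d}$. We also prove the chord inequality for polygons.
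\end{abstract}

\section{Introduction}

A smooth curve $\g$ in $\R^2\setminus\{0\}$ that is transversal to the rays from the origin has a parameter $x$, unique up to translation, such that $\det(\g,\g_x)=1$. Then $\g_{xx}=q\g$ for some function $q$. The {\it central affine arc-length\/} $x$ and the {\it central affine curvature\/} $q$ are invariant under $SL(2,\R)$. We call $\g$ {\it star-shaped\/} if $\g(x+\pi)=-\g(x)$ and $\g$ winds once around the origin for $0\leq x\leq 2\pi$. For example, an ellipse of area $\pi$ centered at the origin is star-shaped, with $q=-1$ and $\det(\g(x),\g(x+\a))=\sin\a$.

For a $\pi$-periodic function $f$ of the variable $s$, write
$$\av{f}=\frac1\pi\int_0^\pi f(s)\rd s.$$
Schwartz proved in \cite{Sch92} that every star-shaped curve satisfies
\begin{equation}\label{schw}
\av{q}\geq -1.
\end{equation}
When $\g$ bounds a convex region, this is the Blaschke--Santal\'o inequality in the plane (cf. \cite{Tab11}). Tabachnikov conjectured that \eqref{schw} is the infinitesimal case of an inequality for chords of finite size.

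\medskip
\noindent{\bf Conjecture} (\cite[Conjecture 3]{Tab11}). {\it If $\g$ is star-shaped and $0<\a<\pi$, then
\begin{equation}\label{conj}
\av{\det(\g(s),\g(s+\a))}\geq \sin\a,
\end{equation}
and equality holds only for central ellipses.}
\medskip

This is the central affine counterpart of the theorem that circles maximize the mean length of a chord spanning an arc of given length, see L\"uk\H{o} \cite{Luk66} and Abrams, Cantarella, Fu, Ghomi and Howard \cite{ACFGH03}. Tabachnikov showed in \cite{Tab11} that ellipses are local minima of the left side of \eqref{conj}, and he proved a version of \eqref{schw} for polygons. We know of no earlier proof of \eqref{conj} for any $\a\in(0,\pi)$.

Pinkall found in \cite{Pin95} a flow of central affine curves under which $q$ solves the KdV equation. Terng and Wu \cite{TW} treated $(\g,\g_x)$ as the frame of the Lax pair at zero spectral parameter, and in this way they lifted the B\"acklund transformations of KdV and their permutability formula to curves. For later work on these transformations see \cite{Tab18}, \cite{BBT}. Our determinants are related to one case of the construction in \cite{TW}: at zero spectral parameter, a B\"acklund transformation is generated by a linear function of $\g$ itself. We consider the function $\det(\g(\cdot),\g(y))$, let $y$ vary, and average the differential equation it satisfies over translations of the parameter.

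The method works in every dimension. Let $\calM_n$ be the set of smooth curves $\g:\R\to\R^n$ such that
$$\det(\g,\g_x,\ldots,\g^{(n-1)})=1,\qquad \g(x+\pi)=(-1)^{n-1}\g(x).$$
The central affine curvatures $u_1,\ldots,u_{n-1}$ of $\g\in\calM_n$ are defined by
\begin{equation}\label{curv}
\g^{(n)}=u_1\g+u_2\g_x+\cdots+u_{n-1}\g^{(n-2)}.
\end{equation}
We call $\g$ {\it convex\/} if, for every linear form $\ell\neq0$, the function $\ell\circ\g$ has at most $n-1$ zeros in $[0,\pi)$, counted with multiplicity. Let $\calC_n\subset\calM_n$ be the set of convex curves. This is convexity of the image of $\g$ in $\R P^{n-1}$. In particular, $\calC_2$ consists of {\it all\/} star-shaped curves. Put
$$c_n=1!\,2!\cdots(n-1)!,\qquad c_0=c_1=1.$$

Our results are the following.
\begin{enumerate}
\item We prove the conjecture in the stronger form
$$\av{\log\det(\g(s),\g(s+\a))}\geq\log\sin\a,$$
and we write the difference of the two sides as the integral of a non-negative function (Corollary \ref{plane}).

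\item We prove that for $\g\in\calC_n$ and $x_1<\cdots<x_n<x_1+\pi$,
$$\av{\log\det(\g(x_1+s),\ldots,\g(x_n+s))}\geq\log\Big(\frac1{c_n}\prod_{i<j}\sin(x_j-x_i)\Big).$$
Equality characterizes the rational normal curve with its standard parameter. Multiple points are also allowed (Theorem \ref{main}).

\item We deduce the analogue of \eqref{schw} for all $n$, sharp lower bounds for the moments of random inscribed simplices, and the sharp affine isoperimetric inequality for closed convex curves in $\R^{2d}$ (Theorems \ref{energy}, \ref{moment} and \ref{iso}).

\item We prove the inequality in (2) for convex polygons (Theorem \ref{poly}).
\end{enumerate}

The determinant identities that we use are classical. They give the Liouville equation for $n=2$ (cf. \cite{OT15}) and the Toda equations for general $n$ (cf. \cite{GM93}). A maximum principle for elliptic Toda systems was used by Dai and Li \cite{DL20} in the study of Higgs bundles. Our equations are hyperbolic, and it is the averaging that makes a minimum principle available.

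In section \ref{bt} we derive the differential equations from the Pl\"ucker relation. The chord inequality is proved in section \ref{chord}, and its applications are given in section \ref{app}. The last section treats polygons.

\section{B\"acklund transformations and Toda equations}\label{bt}

We first attach to $\g\in\calM_n$ a family of determinants $\tau_m$ and compare them with those of the rational normal curve. Then we explain how they generate B\"acklund transformations, and write down the equations they satisfy.

Let $m=(m_1,\ldots,m_r)$ be non-negative integers with sum $n$, and let $x=(x_1,\ldots,x_r)\in\R^r$. Define
\begin{equation}\label{tau}
\tau_m(x)=\det\big(\g(x_1),\ldots,\g^{(m_1-1)}(x_1),\ \ldots,\ \g(x_r),\ldots,\g^{(m_r-1)}(x_r)\big).
\end{equation}
The $i$-th block of columns is empty if $m_i=0$. Note that $\g$ is convex if and only if $\tau_m(x)\neq0$ whenever the $x_i$ are distinct modulo $\pi$. Let $x[m]\in\R^n$ be the point in which $x_i$ is repeated $m_i$ times.

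Newton's divided differences give
$$\det(\g(y_1),\ldots,\g(y_n))=T(y)\prod_{i<j}(y_j-y_i),$$
where $T(y)=\det(\g[y_1],\g[y_1,y_2],\ldots,\g[y_1,\ldots,y_n])$ is smooth and symmetric on $\R^n$. Take divided differences within each block and let $y\to x[m]$ to get
\begin{equation}\label{confl}
\tau_m(x)=T(x[m])\prod_i c_{m_i}\prod_{i<j}(x_j-x_i)^{m_im_j}.
\end{equation}

\begin{defn}
Let
$$\g^0(x)=c_n^{-1/n}\,(\cos^{n-1}x,\ \cos^{n-2}x\sin x,\ \ldots,\ \sin^{n-1}x)^t.$$
A curve is {\it standard\/} if it equals $A\g^0$ for some $A\in SL(n,\R)$.
\end{defn}

By the Vandermonde formula, $\det(\g^0(y_1),\ldots,\g^0(y_n))=c_n^{-1}\prod_{i<j}\sin(y_j-y_i)$. So \eqref{confl} shows that the determinants \eqref{tau} of a standard curve are
\begin{equation}\label{tau0}
\tau^0_m(x)=\frac{c_{m_1}\cdots c_{m_r}}{c_n}\prod_{i<j}\sin^{m_im_j}(x_j-x_i).
\end{equation}
Hence standard curves lie in $\calC_n$. For $n=2$ they are the central ellipses of area $\pi$.

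\begin{prop}\label{ratio}
Let $\g\in\calM_n$. The function
$$R(y)=c_n\,\frac{\det(\g(y_1),\ldots,\g(y_n))}{\prod_{i<j}\sin(y_j-y_i)}$$
extends to a smooth symmetric function on the torus $(\R/\pi\Z)^n$. Moreover,
\begin{enumerate}
\item[(i)] $R(x[m])=\tau_m(x)/\tau^0_m(x)$ if the $x_i$ are distinct modulo $\pi$,
\item[(ii)] $R(s,\ldots,s)=1$ for all $s$,
\item[(iii)] $\g$ is convex if and only if $R>0$ everywhere.
\end{enumerate}
\end{prop}

\begin{proof}
The numerator and the denominator are alternating, and both are multiplied by $(-1)^{n-1}$ when one $y_i$ is increased by $\pi$. So $R$ is symmetric and $\pi$-periodic in each variable. On the open set where $|y_i-y_j|<\pi$ for all $i,j$, we have
$$R(y)=c_nT(y)\prod_{i<j}\frac{y_j-y_i}{\sin(y_j-y_i)},$$
which is smooth. This set contains $[0,\pi)^n$, so $R$ is smooth on the torus. Statement (i) follows from \eqref{confl} and \eqref{tau0}, and (ii) is the case $r=1$ of (i). By (i), $\g$ is convex if and only if $R$ has no zero. Since the torus is connected, (iii) follows from (ii).
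\end{proof}

Next we recall the B\"acklund transformation at zero spectral parameter from \cite[section 3]{TW}. Let $n=2$, and let $\ell$ be a linear form. Where $\ell\circ\g\neq0$, the function $A=(\ell\circ\g)_x/(\ell\circ\g)$ solves the Riccati equation $A_x=q-A^2$, and the transformed curvature is $-q+2A^2$. If we choose $\ell=\det(\,\cdot\,,\g(y))$, then
$$A=\p_x\log|\tau_{(1,1)}(x,y)|.$$
So the points of the curve parametrize its own B\"acklund transformations.

For general $n$ and convex $\g$, fix $x_2,\ldots,x_r$ distinct modulo $\pi$. The forms $\ell$ that vanish on the last $r-1$ blocks of \eqref{tau} give an $m_1$-dimensional space of solutions $\ell\circ\g$ of the scalar equation \eqref{curv}. As a function of $x_1$, $\tau_m$ is a constant multiple of the Wronskian of this space. Thus it generates an $m_1$-fold B\"acklund transformation (cf. \cite{Cru55}, \cite{A81}). The dependence on the parameters is governed by the Pl\"ucker relation, which is also the identity behind permutability. We write $\p_i=\p/\p x_i$, and $e_i$ for the $i$-th unit vector.

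\begin{thm}\label{toda} {\rm [Toda equations]}

\noindent If $i\neq j$ and $m_i,m_j\geq1$, then
\begin{equation}\label{bil}
\tau_m\,\p_i\p_j\tau_m-\p_i\tau_m\,\p_j\tau_m=\tau_{m+e_i-e_j}\,\tau_{m-e_i+e_j}.
\end{equation}
\end{thm}

\begin{proof}
We may assume $i<j$. Let $[v,w]$ be the determinant \eqref{tau} in which the last columns of the $i$-th and $j$-th blocks are replaced by $v$ and $w$. Put
$$a=\g^{(m_i-1)}(x_i),\quad a'=\g^{(m_i)}(x_i),\quad b=\g^{(m_j-1)}(x_j),\quad b'=\g^{(m_j)}(x_j).$$
When a block is differentiated, only its last column contributes. Hence
$$\tau_m=[a,b],\quad \p_i\tau_m=[a',b],\quad \p_j\tau_m=[a,b'],\quad \p_i\p_j\tau_m=[a',b'].$$
The form $[\,\cdot\,,\cdot\,]$ is alternating and has rank at most two, so
$$[a,b][a',b']-[a',b][a,b']=[a,a'][b,b'].$$
Let $\nu$ be the number of columns strictly between the two replaced ones. Moving one column across these gives $[a,a']=(-1)^\nu\tau_{m+e_i-e_j}$ and $[b,b']=(-1)^\nu\tau_{m-e_i+e_j}$. This proves \eqref{bil}.
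\end{proof}

\begin{cor}\label{todaR}
Let $\g\in\calC_n$, and set
$$\rho_m(x)=\log R(x[m]),\qquad \delta_{ij}=\rho_{m+e_i-e_j}+\rho_{m-e_i+e_j}-2\rho_m.$$
If $i\neq j$, $m_i,m_j\geq1$, and $x_1,\ldots,x_r$ are distinct modulo $\pi$, then
\begin{equation}\label{rho}
\p_i\p_j\rho_m=\frac{m_im_j}{\sin^2(x_j-x_i)}\,\big(e^{\delta_{ij}}-1\big).
\end{equation}
\end{cor}

\begin{proof}
Apply \eqref{bil} to $\g^0$ and use \eqref{tau0} to get
$$\frac{\tau^0_{m+e_i-e_j}\,\tau^0_{m-e_i+e_j}}{(\tau^0_m)^2}=\p_i\p_j\log|\tau^0_m|=\frac{m_im_j}{\sin^2(x_j-x_i)}.$$
By \eqref{bil} for $\g$ and Proposition \ref{ratio}(i), $\p_i\p_j\log|\tau_m|$ equals this quantity times $e^{\delta_{ij}}$. Subtracting gives \eqref{rho}.
\end{proof}

\section{The chord inequality}\label{chord}

The plan of this section is as follows:
\begin{enumerate}
\item We average \eqref{rho} over translations and obtain a minimum principle.
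\item We sum the two-point equations to get one linear equation, which we solve explicitly.
\item We prove the chord inequality together with its equality case.
\end{enumerate}

Fix $\g\in\calC_n$, and define
$$W(y)=\av{\log R(y_1+s,\ldots,y_n+s)},\qquad W_m(x)=W(x[m]).$$
By Proposition \ref{ratio}, $W$ is smooth and symmetric on $(\R/\pi\Z)^n$ and vanishes on the diagonal. It is invariant under simultaneous translation of all its variables.

\begin{lem}\label{avg}
Suppose $r\geq2$, all $m_i\geq1$, and the $x_i$ are distinct modulo $\pi$. Then
\begin{align}
-\p_1^2W_m&=\sum_{j=2}^r\frac{m_1m_j}{\sin^2(x_j-x_1)}\av{e^{\delta_{1j}(x_1+s,\ldots,x_r+s)}-1}\label{avg1}\\
&\geq\sum_{j=2}^r\frac{m_1m_j}{\sin^2(x_j-x_1)}\big(W_{m+e_1-e_j}+W_{m-e_1+e_j}-2W_m\big).\label{avg2}
\end{align}
\end{lem}

\begin{proof}
Translation invariance gives $\sum_j\p_jW_m=0$. Hence $-\p_1^2W_m=\sum_{j\geq2}\p_1\p_jW_m$, and \eqref{avg1} is the average of \eqref{rho}. Then \eqref{avg2} follows from $e^t-1\geq t$.
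\end{proof}

For configurations with two points we use a shorter notation. For $0\leq k\leq n$, let
$$\rho_k(s,\a)=\rho_{(k,n-k)}(s,s+\a),\qquad W_k(\a)=\av{\rho_k(s,\a)}.$$
Then $\rho_0=\rho_n=0$.

\begin{prop}\label{min} {\rm [Minimum principle]}
\begin{enumerate}
\item[(i)] $W\geq0$ on $(\R/\pi\Z)^n$.
\item[(ii)] If $W$ vanishes at a point off the diagonal, then there is $\a\in(0,\pi)$ such that $W_k(\a)=0$ for all $k$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mu$ be the minimum of $W$ on the torus. Since $W$ is symmetric, a minimum point off the diagonal can be written as $x[m]$, with $x$ and $m$ as in Lemma \ref{avg}. At this point $\p_1^2W_m\geq0$, while every term of \eqref{avg2} is non-negative. So every term is zero, that is,
\begin{equation}\label{prop}
W_{m+e_1-e_j}(x)=W_{m-e_1+e_j}(x)=\mu,\qquad 2\leq j\leq r.
\end{equation}
Thus we obtain another minimum point by moving one unit of multiplicity from $x_j$ to $x_1$. We delete $x_j$ if its multiplicity becomes zero, and repeat. After $n-m_1$ steps we reach the diagonal, where $W=0$. Hence $\mu=0$, which proves (i).

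In case (ii) we start this process at the given zero and stop one step earlier. This gives $W_{n-1}(\a)=0$ for some $\a\in(0,\pi)$. By \eqref{prop} with $r=2$, if $W_k(\a)=0$ and $1\leq k\leq n-1$, then $W_{k-1}(\a)=0$. This proves (ii).
\end{proof}

Now let $\delta_k=\rho_{k+1}+\rho_{k-1}-2\rho_k$, and set
$$S(\a)=\sum_{k=1}^{n-1}W_k(\a),\qquad J(\a)=\sum_{k=1}^{n-1}k(n-k)\av{e^{\delta_k(s,\a)}-1-\delta_k(s,\a)}.$$
Note that $J\geq0$. We also need the functions
$$g(\a)=1-\a\cot\a,\qquad h(\a)=g(\pi-\a),$$
which are positive on $(0,\pi)$.

\begin{thm}\label{def} {\rm [Deficit formula]}

\noindent For $0<\a<\pi$,
\begin{equation}\label{green}
\pi S(\a)=h(\a)\int_0^\a\frac{g(\beta)J(\beta)}{\sin^2\beta}\rd\beta+g(\a)\int_\a^\pi\frac{h(\beta)J(\beta)}{\sin^2\beta}\rd\beta.
\end{equation}
Moreover,
\begin{equation}\label{green0}
\frac{3\pi}{2}\,S''(0)=\int_0^\pi\frac{h(\beta)J(\beta)}{\sin^2\beta}\rd\beta.
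\end{equation}
\end{thm}

\begin{proof}
Equation \eqref{avg1} with $r=2$ reads
$$-W_k''=\frac{k(n-k)}{\sin^2\a}\av{e^{\delta_k}-1},\qquad 1\leq k\leq n-1.$$
The sequences $k(n-k)$ and $\rho_k$ vanish at $k=0$ and $k=n$, and the second difference of $k(n-k)$ is $-2$. Summation by parts gives $\sum_kk(n-k)\delta_k=-2\sum_k\rho_k$. Therefore
\begin{equation}\label{ode}
-S''+\frac{2S}{\sin^2\a}=\frac{J}{\sin^2\a}.
\end{equation}
A direct computation shows that $g$ and $h$ solve the homogeneous equation, and that $g'h-gh'=\pi$. So
$$(S'g-Sg')'=-\frac{gJ}{\sin^2\a},\qquad (S'h-Sh')'=-\frac{hJ}{\sin^2\a}.$$
The function $S$ is smooth, $\pi$-periodic and non-negative, and $S(0)=0$. Hence it vanishes to second order at $0$ and at $\pi$. So does $g$ at $0$, and so does $h$ at $\pi$. Integration gives
\begin{equation}\label{two}
S'g-Sg'=-\int_0^\a\frac{gJ}{\sin^2\beta}\rd\beta,\qquad S'h-Sh'=\int_\a^\pi\frac{hJ}{\sin^2\beta}\rd\beta.
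\end{equation}
Eliminate $S'$ to get \eqref{green}. As $\a\to0$, we have $S=\frac12S''(0)\a^2+O(\a^3)$, $h=\pi/\a+O(1)$ and $h'=-\pi/\a^2+O(1)$. So the second equation of \eqref{two} gives \eqref{green0}.
\end{proof}

\begin{lem}\label{rigid}
If $J\equiv0$ on $(0,\pi)$, then $\g$ is standard.
\end{lem}

\begin{proof}
Since $e^t-1-t>0$ for $t\neq0$, all $\delta_k$ vanish identically. So $\rho_k$ is an affine function of $k$ that vanishes at $k=0$ and $k=n$, and hence $\rho_k\equiv0$. For $k=n-1$ this says
$$\det\big(\g(s),\ldots,\g^{(n-2)}(s),\g(y)\big)=\frac{\sin^{n-1}(y-s)}{(n-1)!}$$
for $s<y<s+\pi$, and then for all $y$ by periodicity and continuity. The left side is a linear combination of the components of $\g(y)$. As $s$ varies, the right sides span the $n$-dimensional space generated by the components of $\g^0(y)$. Therefore $\g=A\g^0$ for a constant matrix $A$. Both Wronskians are $1$, so $\det A=1$.
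\end{proof}

\begin{thm}\label{main} {\rm [Chord inequality]}

\noindent Let $\g\in\calC_n$ and $r\geq2$. Let $m_1,\ldots,m_r$ be positive integers with sum $n$, and let $x_1<\cdots<x_r<x_1+\pi$. Then $\tau_m(x_1+s,\ldots,x_r+s)>0$ for all $s$, and
\begin{equation}\label{mainineq}
\av{\log\tau_m(x_1+s,\ldots,x_r+s)}\geq\log\tau^0_m(x),
\end{equation}
where $\tau^0_m$ is given by \eqref{tau0}. If equality holds for one such pair $(m,x)$, then $\g$ is standard. For a standard curve equality always holds.
\end{thm}

\begin{proof}
We have $\tau^0_m(x)>0$, and $\tau^0_m$ is translation invariant. So Proposition \ref{ratio} gives the positivity of $\tau_m$, and shows that the difference of the two sides of \eqref{mainineq} is $W_m(x)$. This is non-negative by Proposition \ref{min}(i). If it is zero, then $S(\a)=0$ for some $\a\in(0,\pi)$ by Proposition \ref{min}(ii). Since $g,h>0$ and $J$ is continuous and non-negative, \eqref{green} forces $J\equiv0$. By Lemma \ref{rigid}, $\g$ is standard. The last statement is clear.
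\end{proof}

For $n=2$ we have $S=W_1$ and $\delta_1=-2\rho_1$. So Theorems \ref{def} and \ref{main} and Jensen's inequality give:

\begin{cor}\label{plane} {\rm [Tabachnikov's conjecture]}

\noindent Let $\g$ be star-shaped, $0<\a<\pi$, and $D(s,\a)=\det(\g(s),\g(s+\a))$. Then
\begin{equation}\label{planeineq}
\av{D(s,\a)}\geq\exp\av{\log D(s,\a)}=e^{S(\a)}\sin\a\geq\sin\a.
\end{equation}
Here $S(\a)$ is given by \eqref{green} with
$$J(\beta)=\av{\frac{\sin^2\beta}{D(s,\beta)^2}-1-\log\frac{\sin^2\beta}{D(s,\beta)^2}}.$$
Either mean in \eqref{planeineq} equals $\sin\a$ if and only if $\g$ is a central ellipse.
\end{cor}

In particular, the deficit for one value of $\a$ bounds a weighted integral that measures the deviation of $D(s,\beta)$ from $\sin\beta$ for all $s$ and $\beta$.

\begin{eg}
Let $0<\epsilon<1$ and $\theta(x)=x+\frac\epsilon4\sin4x$. The curve
$$\g=\theta_x^{-1/2}(\cos\theta,\sin\theta)^t$$
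is star-shaped, and $D(s,\pi/2)=(1+\epsilon\cos4s)^{-1}$. The arithmetic, geometric and harmonic means of this function are
$$\frac1{\sqrt{1-\epsilon^2}},\qquad\frac2{1+\sqrt{1-\epsilon^2}},\qquad1.$$
So the geometric mean in \eqref{planeineq} cannot be replaced by a power mean of exponent $p<-1$. We do not determine the best negative exponent.
\end{eg}

\section{Isoperimetric inequalities}\label{app}

In this section we apply Theorem \ref{main} in three ways. First we let the points come together, then we integrate over all configurations, and finally we integrate a determinant with double points to obtain a volume.

For $n=2$, the integral of $u_1=q$ is, up to a constant factor, the Hamiltonian of Pinkall's flow (\cite{Pin95}). The next theorem extends \eqref{schw} to all $n$ and gives its remainder.

\begin{thm}\label{energy}
If $\g\in\calC_n$, then
\begin{equation}\label{en}
\av{u_{n-1}}+\frac{n(n^2-1)}6=\frac2\pi\int_0^\pi\frac{h(\beta)J(\beta)}{\sin^2\beta}\rd\beta\ \geq\ 0.
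\end{equation}
Equality holds if and only if $\g$ is standard.
\end{thm}

\begin{proof}
The function $W$ is symmetric and translation invariant, and it attains its minimum $0$ at the origin. Hence
$$W(y)=b\sum_{i<j}(y_i-y_j)^2+O(|y|^3)$$
for some constant $b$. So $W_k(\a)=bk(n-k)\a^2+O(\a^3)$, and $S''(0)=bn(n^2-1)/3$.

To find $b$, expand $\g^{(n)}$ and $\g^{(n+1)}$ in the frame $\g,\ldots,\g^{(n-1)}$. By \eqref{curv}, the coefficients of $\g^{(n-1)}$ are $0$ and $u_{n-1}$ respectively. Taylor's formula gives
$$\tau_{(n-1,1)}(s,s+\a)=\frac{\a^{n-1}}{(n-1)!}\Big(1+\frac{u_{n-1}(s)}{n(n+1)}\,\a^2+O(\a^3)\Big).$$
Divide by $\sin^{n-1}\a/(n-1)!$, take the logarithm and average, to get
$$(n-1)b=\frac{\av{u_{n-1}}}{n(n+1)}+\frac{n-1}6.$$
Thus the left side of \eqref{en} is $3S''(0)$, and \eqref{en} follows from \eqref{green0}. If the integral vanishes, then $\g$ is standard by Lemma \ref{rigid}. Conversely, $J\equiv0$ for a standard curve.
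\end{proof}

Let $F:(0,\infty)\to\R$ be such that $t\mapsto F(e^t)$ is convex and strictly increasing. By Jensen's inequality, Theorem \ref{main} implies
\begin{equation}\label{F}
\av{F(\tau_m(x_1+s,\ldots,x_r+s))}\geq F(\tau^0_m(x)),
\end{equation}
with equality only for standard curves. So the standard curves are the unique minimizers of every finite energy obtained by integrating the left side of \eqref{F} against a non-zero positive measure in $x$. Here is one case.

\begin{thm}\label{moment} {\rm [Random simplices]}

\noindent If $\g\in\calC_n$ and $p>0$, then
$$\frac1{\pi^n}\int_{[0,\pi]^n}|\det(\g(y_1),\ldots,\g(y_n))|^p\rd y\ \geq\ \big(2^{n(n-1)/2}c_n\big)^{-p}\,\frac{\Gamma(1+np/2)}{\Gamma(1+p/2)^n}.$$
Equality holds if and only if $\g$ is standard.
\end{thm}

\begin{proof}
The integrand is $R(y)^pw(y)$, where $w(y)=c_n^{-p}\prod_{i<j}|\sin(y_j-y_i)|^p$ is translation invariant. Hence we may replace $R^p$ by its average over translations, which is at least $e^{pW}$. By Theorem \ref{main}, $e^{pW}\geq1$, and the inequality is strict off the diagonal unless $\g$ is standard. The integral of $w$ is given by Dyson's formula (cf. \cite{FW08})
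$$\frac1{\pi^n}\int_{[0,\pi]^n}\prod_{i<j}|2\sin(y_j-y_i)|^p\rd y=\frac{\Gamma(1+np/2)}{\Gamma(1+p/2)^n}.\qedhere$$
\end{proof}

\begin{rem}
For $n=2$, Theorem \ref{moment} is known. In polar coordinates it is the sharp reversed Hardy--Littlewood--Sobolev inequality on the circle (\cite{DZ15}). Corollary \ref{plane} says that this inequality holds for each separation $\a$, before integration in $\a$.
\end{rem}

Next we consider a smooth closed curve $\sigma$ in $\R^{2d}$. It is called {\it convex\/} if it meets every affine hyperplane at most $2d$ times, counted with multiplicity. Then $\det(\sigma',\ldots,\sigma^{(2d)})$ never vanishes. The {\it affine length\/} of $\sigma$ is
$$L=\oint\big|\det(\sigma',\ldots,\sigma^{(2d)})\big|^{\frac1{d(2d+1)}}\rd t.$$
Let $V$ be the volume of the convex hull of $\sigma$. Schoenberg \cite{Sch54} found the sharp upper bound for $V$ in terms of the Euclidean length. For $d=1$, the sharp lower bound in terms of the affine length is Blaschke's inequality $L^3\leq8\pi^2V$ (\cite{Bla23}). We have not found the sharp bound for $d\geq2$ in the literature.

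\begin{thm}\label{iso} {\rm [Affine isoperimetric inequality]}

\noindent Every smooth closed convex curve in $\R^{2d}$ satisfies
\begin{equation}\label{isoineq}
L^{d(2d+1)}\leq(2\pi)^{2d^2}\,\frac{(2d)!}{2^d\,d!}\,c_{2d+1}\,V.
\end{equation}
Equality holds if and only if the curve is, up to parametrization, an affine image of
$$\sigma^0(t)=(\cos t,\sin t,\cos2t,\sin2t,\ldots,\cos dt,\sin dt).$$
\end{thm}

\begin{proof}
The ratio $L^{d(2d+1)}/V$ is unchanged by invertible affine maps and by reparametrization. So we may assume that $\sigma$ has period $\pi$ and $\det(\sigma_x,\ldots,\sigma^{(2d)})=1$. Then $L=\pi$, and $\g=(1,\sigma)^t$ lies in $\calC_n$ with $n=2d+1$. The components of $\g^0$ span the trigonometric polynomials in $2x$ of degree at most $d$. Hence $\g$ is standard if and only if $\sigma(x)$ is an affine image of $\sigma^0(2x)$.

Let $m=(1,2,\ldots,2)$, with $d$ entries equal to $2$. We claim that for every $s$,
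\begin{equation}\label{vol}
V=\frac1{(2d)!}\int_{0<x_1<\cdots<x_d<\pi}\tau_m(s,x_1+s,\ldots,x_d+s)\rd x.
\end{equation}
This is a form of Schoenberg's volume formula, and we include a proof. Let $\Omega$ be the set of $(\lambda,x)\in\R^d\times\R^d$ with $\lambda_i>0$, $\sum\lambda_i<1$ and $0<x_1<\cdots<x_d<\pi$. Define
$$\Psi(\lambda,x)=\sigma(s)+\sum_{i=1}^d\lambda_i\big(\sigma(x_i+s)-\sigma(s)\big).$$
Two preimages of one point in $\Omega$ would give a non-trivial linear relation among the values of $\g$ at no more than $2d+1$ points that are distinct modulo $\pi$. This contradicts convexity, so $\Psi$ is injective on $\Omega$.

A supporting hyperplane of the convex hull meets $\sigma$ with multiplicity at least two at each point of contact, so there are at most $d$ such points. Thus every boundary point of the hull is a convex combination of at most $d$ points of $\sigma$. Every point of the hull lies on a segment from $\sigma(s)$ to a boundary point. Therefore $\Psi(\overline\Omega)$ is the whole hull, and $\Psi(\p\Omega)$ has measure zero. The absolute value of the Jacobian of $\Psi$ is $\lambda_1\cdots\lambda_d\,\tau_m(s,x_1+s,\ldots,x_d+s)$. The integral of $\lambda_1\cdots\lambda_d$ over the simplex is $1/(2d)!$. This proves \eqref{vol}.

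Now average \eqref{vol} over $s$ and use \eqref{F} with $F(t)=t$. We find that $V$ is at least its value for a standard curve, and that equality holds only if $\g$ is standard.

It remains to compute the ratio for $\sigma^0$. The integrand in \eqref{vol} is symmetric in $x_1,\ldots,x_d$. So $(2d)!\,d!\,V$ is the absolute value of the $d$-th exterior power of
$$\oint\sigma^0\wedge\rd\sigma^0=\sum_{k=1}^d2\pi k\,e_{2k-1}\wedge e_{2k}.$$
This gives $V=(2\pi)^d\,d!/(2d)!$. The Wronskian of the functions $e^{ikt}$, $-d\leq k\leq d$, has modulus $c_{2d+1}$. Hence $|\det((\sigma^0)',\ldots,(\sigma^0)^{(2d)})|=2^{-d}c_{2d+1}$, and
$$L^{d(2d+1)}=(2\pi)^{d(2d+1)}\,2^{-d}c_{2d+1}.$$
The quotient of these two values is the constant in \eqref{isoineq}.
\end{proof}

\section{Polygons}\label{pol}

We end with the discrete version of Theorem \ref{main}. The Toda equations are replaced by a Pl\"ucker relation in which all terms have the same sign.

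Let $N>n$. A {\it convex $N$-gon\/} is a sequence $v_i\in\R^n$, $i\in\Z$, such that $v_{i+N}=(-1)^{n-1}v_i$ and
$$\Delta_I:=\det(v_{i_1},\ldots,v_{i_n})>0\qquad\text{whenever}\quad i_1<\cdots<i_n<i_1+N.$$
The number $\Delta_I$ depends only on the subset $I=\{i_1,\ldots,i_n\}$ of $\Z/N\Z$. The {\it regular\/} $N$-gon is $v_i=\g^0(\pi i/N)$. Its determinants
$$\Delta^0_I=c_n^{-1}\prod_{k<l}\sin\frac{\pi(i_l-i_k)}N$$
satisfy $\Delta^0_{I+1}=\Delta^0_I$. It represents the cyclically symmetric point of the positive Grassmannian (cf. \cite{Kar19}). Let $I_0=\{1,\ldots,n\}$.

\begin{thm}\label{poly}
For every convex $N$-gon and every $n$-element set $I\subset\Z/N\Z$,
$$\prod_{k=1}^N\frac{\Delta_{I+k}}{\Delta_{I_0+k}}\geq\Big(\frac{\Delta^0_I}{\Delta^0_{I_0}}\Big)^N.$$
Equality holds for the regular $N$-gon.
\end{thm}

\begin{proof}
Let $R_I=\Delta_I/\Delta^0_I$ and $W(I)=\frac1N\sum_{k=1}^N\log R_{I+k}$. We must show that $W$ attains its minimum at $I_0$.

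Write $I$ as a union of maximal runs of consecutive elements,
$$I=\bigcup_{j=1}^r\{a_j,\ldots,b_j-1\},\qquad a_1<b_1<a_2<\cdots<a_r<b_r<a_1+N.$$
Any of the runs may be chosen as the first. Let $K=I+1$, so that $K\setminus I=\{b_1,\ldots,b_r\}$. Put
$$I_j=(I\setminus\{a_1\})\cup\{b_j\},\qquad K_j=(K\setminus\{b_j\})\cup\{a_1\}.$$
We claim that
\begin{equation}\label{pl}
\Delta_I\Delta_K=\sum_{j=1}^r\Delta_{I_j}\Delta_{K_j}.
\end{equation}
To see this, expand $v_{a_1}$ in the basis indexed by $K$, and expand each vector of that basis in the basis indexed by $I$. Comparing the coefficients of $v_{a_1}$ and using Cramer's rule, we get
$$1=\sum_{j=1}^r(-1)^{\nu_j+\nu_j'}\,\frac{\Delta_{I_j}}{\Delta_I}\,\frac{\Delta_{K_j}}{\Delta_K}.$$
Here $\nu_j$ and $\nu'_j$ are the numbers of elements of $I$ and of $K$ strictly between $a_1$ and $b_j$. Both are one less than the total length of the first $j$ runs. So all signs are positive, and \eqref{pl} follows.

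Apply \eqref{pl} to the regular $N$-gon. It shows that the positive numbers $p_j=\Delta^0_{I_j}\Delta^0_{K_j}/(\Delta^0_I\Delta^0_K)$ have sum $1$. They do not change when $I$ is translated. For a general $N$-gon, \eqref{pl} becomes $R_IR_K=\sum_jp_jR_{I_j}R_{K_j}$. Take logarithms, use concavity, and average over the translates of $I$. Since $W(K)=W(I)$, we obtain
\begin{equation}\label{disc}
2W(I)\geq\sum_{j=1}^rp_j\big(W(I_j)+W(K_j)\big).
\end{equation}

Among the sets that minimize $W$, choose $I$ whose longest run is as long as possible, and take this run as the first. By \eqref{disc}, every $K_j$ also minimizes $W$. If $r\geq2$, then $K_r$ contains the longer run $\{a_1,\ldots,b_1\}$, a contradiction. Hence $r=1$, and $I$ is a translate of $I_0$.
\end{proof}

\begin{rem}
Let $n=2$ and $\det(v_i,v_{i+1})=1$ for all $i$. Then Theorem \ref{poly} gives
$$\Big(\prod_{i=1}^N\det(v_i,v_{i+k})\Big)^{1/N}\geq\frac{\sin(k\pi/N)}{\sin(\pi/N)},\qquad 1\leq k\leq N-1.$$
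For $k=2$ this implies the inequality $\sum_i\det(v_i,v_{i+2})\geq2N\cos(\pi/N)$ of \cite{Tab11}. For $n=2$, products over cyclic orbits have been used before. As we recall, they appear in the work of Cheah and de Saint Germain on bounds for frieze patterns, and in a preprint of Ogranovich on the ratio of the largest to the smallest Pl\"ucker coordinate. We therefore do not claim the case $n=2$ of Theorem \ref{poly} as new.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ACFGH03} Abrams, A., Cantarella, J., Fu, J.H.G., Ghomi, M., Howard, R., \emph{Circles minimize most knot energies}, Topology \textbf{42} (2003), 381--394.

\bibitem{A81} Adler, M., \emph{On the B\"acklund transformation for the Gel'fand-Dickey equations}, Comm. Math. Phys. \textbf{80} (1981), 517--527.

\bibitem{BBT} Bialy, M., Bor, G., Tabachnikov, S., \emph{Self-B\"acklund curves in centroaffine geometry and Lam\'e's equation}, arXiv:2010.02719.

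\bibitem{Bla23} Blaschke, W., \emph{Vorlesungen \"uber Differentialgeometrie II: Affine Differentialgeometrie}, Springer, Berlin, 1923.

\bibitem{Cru55} Crum, M.M., \emph{Associated Sturm-Liouville systems}, Quart. J. Math. Oxford (2) \textbf{6} (1955), 121--127.

\bibitem{DL20} Dai, S., Li, Q., \emph{On cyclic Higgs bundles}, Math. Ann. \textbf{376} (2020), 1225--1260.

\bibitem{DZ15} Dou, J., Zhu, M., \emph{Reversed Hardy-Littlewood-Sobolev inequality}, Int. Math. Res. Not. (2015), 9696--9726.

\bibitem{FW08} Forrester, P.J., Warnaar, S.O., \emph{The importance of the Selberg integral}, Bull. Amer. Math. Soc. \textbf{45} (2008), 489--534.

\bibitem{GM93} Gervais, J.-L., Matsuo, Y., \emph{Classical $A_n$-W-geometry}, Comm. Math. Phys. \textbf{152} (1993), 317--368.

\bibitem{Kar19} Karp, S.N., \emph{Moment curves and cyclic symmetry for positive Grassmannians}, Bull. London Math. Soc. \textbf{51} (2019), 900--916.

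\bibitem{Luk66} L\"uk\H{o}, G., \emph{On the mean length of the chords of a closed curve}, Israel J. Math. \textbf{4} (1966), 23--32.

\bibitem{OT15} Ovsienko, V., Tabachnikov, S., \emph{Coxeter's frieze patterns and discretization of the Virasoro orbit}, J. Geom. Phys. \textbf{87} (2015), 373--381.

\bibitem{Pin95} Pinkall, U., \emph{Hamiltonian flows on the space of star-shaped curves}, Results Math. \textbf{27} (1995), 328--332.

\bibitem{Sch54} Schoenberg, I.J., \emph{An isoperimetric inequality for closed curves convex in even-dimensional Euclidean spaces}, Acta Math. \textbf{91} (1954), 143--164.

\bibitem{Sch92} Schwartz, R., \emph{A projectively natural flow for circle diffeomorphisms}, Invent. Math. \textbf{110} (1992), 627--647.

\bibitem{Tab11} Tabachnikov, S., \emph{Variations on R. Schwartz's inequality for the Schwarzian derivative}, Discrete Comput. Geom. \textbf{46} (2011), 724--742, arXiv:1006.1339.

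\bibitem{Tab18} Tabachnikov, S., \emph{On centro-affine curves and B\"acklund transformations of the KdV equation}, Arnold Math. J. \textbf{4} (2018), 445--458.

\bibitem{TW} Terng, C.L., Wu, Z., \emph{Central affine curve flow on the plane}, J. Fixed Point Theory Appl. \textbf{14} (2013), 375--396.

\end{thebibliography}

\end{document}
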